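\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\HH{\mathcal H}
\def\I{\mathcal I}
\def\K{\mathcal K}
\def\N{\mathcal N}
\def\OO{\mathcal O}
\def\Z{\mathcal Z}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\bt{{\mathbf t}}
\def\bq{{\mathbf q}}
\def\bff{{\mathbf f}}
\def\h{\hbar}
\def\p{\partial}
\def\lan{\langle}
\def\ran{\rangle}
\def\und{\underline}
\def\Td{\operatorname{Td}}
\def\td{\operatorname{td}}
\def\tr{\operatorname{tr}}
\def\str{\operatorname{str}}
\def\Ind{\operatorname{Ind}}
\def\Res{\operatorname{Res}}
\def\ft{\operatorname{ft}}

\title[Quantum HRR and Lefschetz' formula]
{Quantum Hirzebruch--Riemann--Roch \\ in all genera \\ from Lefschetz' formula on the curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Givental's adelic formula, which computes permutation-equivariant quantum K-theory in all genera from cohomological Gromov--Witten theory. Lefschetz' fixed point formula on the universal curve factors Kawasaki's integrand into a $\kappa$-class and contributions of marked points and nodes. The adelic formula is read off from this factorization, without the use of any quantum Riemann--Roch theorem.
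\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact K\"ahler manifold, and $X_{g,n,d}$ its moduli spaces of stable maps. Permutation-equivariant quantum K-theory records how renumberings of the marked points act on sheaf cohomology over these spaces. Givental and Tonita \cite{GT} characterized the K-theoretic invariants of genus $0$ in cohomological terms. Tonita \cite{ToH} gave a graph sum in higher genus, and Givental \cite{G} found a closed formula for the total descendant potential $\D_X$.

In that formula $\D_X$ is a quantum state $\lan\D_X\ran$, associated with a symplectic space of sequences of rational functions. The {\em adelic map} expands these functions at all roots of unity. Its target carries another state, the product of certain twisted potentials of the orbifolds $X/\ZZ_M=X\times B\ZZ_M$.

\medskip

{\tt Main Theorem} (Givental). {\em
{\rm (a)} The state $\lan\D_X\ran$ is the pull-back of $\bigotimes_{M\geq 1}\lan\D^{tw}_{X/\ZZ_M}\ran$ by the adelic map.

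{\rm (b)} The $M$th factor is the pull-back, by an explicit multiplication operator $S$, of the product of $M$ copies of the cohomological state $\lan\D^H_X\ran$.}

\medskip

Part (a) is the Main Theorem of \cite{G}, and (b) is the computation of its factors in Section 3 and Proposition 1 of \cite{G}. Both are written out as formulas in Section 4.

The proof in \cite{G}, the only one known to us, begins with Kawasaki's formula, whose integrand is the equivariant Todd class $\Td T$ of the virtual tangent bundle. The strata are sorted by decorated graphs. At a vertex, $T$ is split into three summands, and each of them into eigenbundles. Three twisting theorems of Tseng \cite{Ts} and Tonita \cite{ToT} are then applied twice: to the invariant part, which leads to the fake K-theory of Coates \cite{Co}, and to the moving part. The edges require a separate computation.

We keep the starting point, but replace the twisting theorems with one observation. The class $\log\Td T$ is a linear function of the traces of the powers of the symmetry. For the {\em logarithmic} tangent bundle these traces are given by Lefschetz' formula on the curve itself. The outcome is a product formula
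\[ \Td T=e^{\kappa}\prod_{\text{marked orbits}}R\ \prod_{\text{nodes}}F, \]
in which all three factors are built from the single series $S$. Smoothable and non-smoothable nodes enter it in the same way. One application of Wick's formula removes them all, and one first order differential equation removes $\kappa$. We need no Riemann--Roch theorem for orbicurves, no Euler--Maclaurin asymptotics, and no fake theory. Coates' theorem comes out as the case $M=1$ of (b).

The tools are known. The use of Kawasaki's formula, cyclic covers and Wick's formula in this problem, and the input $1-q$ at unmarked ramification points, are due to \cite{GT,ToH,G}. Our computation is an equivariant form of Mumford's \cite{Mu}; compare \cite{CG,Ch,Ts}, and especially \cite{JK2}, where Lefschetz' formula is applied to Hodge bundles of admissible covers. Boundary classes are exponentiated as in \cite{JPPZ}. Section 8 re-proves what we need of the results of Jarvis--Kimura \cite{JK} and Kabanov--Kimura \cite{KK}, using a differential equation of the kind found in \cite{CG}.

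Three points about the statement need attention. References to \cite{G} are to the text dated August 24, 2017.

1. The theorem requires the unstable term $\frac12\chi(X;\Psi^2\bt_2(1))$ in the genus $0$ potential. It is absent from the definition in \cite{G}, but the adelic side contains it, as Section 6 shows. We include it in $\D_X$ as the factor $e^U$ in (\ref{DX}). A term of this shape is familiar from the genus $0$ dilaton equation (cf. \cite{G7}).

2. Quantum states are defined up to scalars. We write $\doteq$ when two logarithms, i.e.\ sums over connected Wick graphs, agree except in the term independent of the inputs, $Q$ and $\h$. All other coefficients will be finite sums.

3. Like \cite{G}, we take the theory of virtual classes and the virtual Kawasaki formula as given. The sources quoted in Section 2 establish them for projective $X$, and we make no use of projectivity beyond these foundations. Odd cohomology classes, which occur in the diagonal of $X$, are carried along as anticommuting variables.

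\section{The invariants}

Put $H=H^*(X;\CC)$. We identify K-classes with their Chern characters. Thus Adams' operation $\Psi^k$, $k\neq 0$, is $\CC$-linear and multiplies terms of complex degree $j$ by $k^j$. The variables $z$ and $x$ below have degree $1$. Scalars are taken from a $\lambda$-algebra $\Lambda$ containing Novikov's variables and $\h^{\pm1}$, with $\Psi^kQ^d=Q^{kd}$ and $\Psi^k\h=\h^k$ for $k>0$. Pull-backs by evaluation maps are omitted from the notation.

Let $\bt=(\bt_1,\bt_2,\dots)$ be Laurent polynomials in $q$ with coefficients in $K^0(X)\otimes\Lambda$. Put
\[ \F_g(\bt)=\sum_{n,d}\frac{Q^d}{n!}\sum_{\sigma\in S_n}\str_\sigma H^*\Big(X_{g,n,d};\ \OO^{vir}\otimes\bigotimes_{i=1}^n\bt_{r(i)}(L_i)\Big). \]
Here $L_i$ are the cotangent lines, and $r(i)$ is the length of the cycle of $\sigma$ through $i$. The supertrace is additive in the input of each cycle, and a scalar $\nu$ comes out of an $r$-cycle as $\Psi^r\nu$. The total potential is
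\begin{equation}\label{DX}
\begin{gathered}
\D_X=e^U\exp\sum_{k>0}\sum_{g\geq 0}\frac{\Psi^k}{k}\Big(\h^{g-1}\F_g(\bt_k,\bt_{2k},\dots)\Big),\\
U=\sum_{k>0}\frac{\Psi^k}{k}\Big(\frac{\chi(X;\Psi^2\bt_2(1))}{2\h}\Big).
\end{gathered}
\end{equation}
The cohomological potential is the function of $t\in H[[z]]$ given by
\[ \D^H_X(t;\h,Q)=\exp\sum_{g,n,d}\frac{\h^{g-1}Q^d}{n!}\int_{[X_{g,n,d}]}\prod_i t(\psi_i),\qquad \psi_i=c_1(L_i). \]
Angle brackets indicate the dilaton shift:
\[ \lan\D_X\ran(\bt+1-q)=\D_X(\bt),\qquad \lan\D^H_X\ran(t-z)=\D^H_X(t), \]
where $1-q$ is added to every $\bt_r$.

\section{Symmetric maps and Kawasaki's formula}

A {\em symmetric map} is a stable map $f:(\Sigma,P)\to X$ together with an automorphism $h$. The curve may be disconnected or empty, and the set $P$ of marked points is unordered, so $h$ may permute it. Let $\I$ be the stack of symmetric maps, $\pi$ its universal curve, and $T=R\pi_*f^*T_X+T_{\mathfrak M}$, where $\mathfrak M$ is the stack of nodal marked curves. Integrals over $\I$ and its parts are taken against the virtual class, {\em with the weight} $\h^{-\chi(\OO_\Sigma)}Q^{\deg f}$.

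\medskip

{\em Traces and Todd classes.} If $h$ acts on $V$ with eigenbundles $V_\lambda$, put $\tr_kV=\sum\lambda^kV_\lambda$. Let
\[ \tau_{r,\lambda}(x)=\frac{1}{1-\lambda^{-1}e^{-rx}}\quad(\lambda\neq1),\qquad \tau_{r,1}(x)=\frac{x}{1-e^{-rx}}. \]
The multiplicative class $\Td$ equals $\tau_{1,\lambda}(x)$ on a line with Chern class $x$ and eigenvalue $\lambda$.

Given a bundle $V$ with an action of $h^r$, let $\Ind_rV$ be the sum of $r$ copies of $V$ cyclically permuted by $h$. Put $n_r(k)=r$ if $r|k$, and $n_r(k)=0$ otherwise. If $V$ is a line on which $h^r=\lambda$, the eigenvalues of $h$ on $\Ind_rV$ are the $r$th roots of $\lambda$. Hence
\begin{equation}\label{ind}
\tr_k\Ind_rV=n_r(k)\lambda^{k/r}e^x,\qquad \Td\Ind_rV=\tau_{r,\lambda}(x).
\end{equation}
Put $E=T_X-1$ and $\theta_r=\Td\Ind_rE=r\prod x_i/(1-e^{-rx_i})$, where $x_i$ are the Chern roots of $T_X$. For the diagonal $\Delta:X\to X\times X$ we have $\OO_\Delta=\Delta_*\theta_1^{-1}$, and therefore
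\begin{equation}\label{diag}
\Psi^r\OO_\Delta=r\,\Delta_*\theta_r^{-1}.
\end{equation}

\medskip

{\em Points and nodes.} A smooth point of $\Sigma$, or a branch at a node, has {\em type} $(r,\zeta)$ if its orbit has length $r$ and $h^r$ acts on its tangent line by $\zeta$. We always write $m$ for the order of $\zeta$. Then $M=rm$ is the length of a general orbit on the same irreducible component. A smooth point with $\zeta\neq1$ is called {\em ramified}. At a marked point or a branch with cotangent line $L$, put
\[ z=m\,c_1(L),\qquad u=\zeta^{-1}e^{rz/m}. \]
For a collection $t=\{t_r^\zeta\in H[[z]]\}$, let $\prod t$ be the product over the marked orbits of the series $t_r^\zeta(z)$ of the corresponding types.

At an orbit of $r$ nodes, let $N$ be the tensor product of the two tangent lines, $x=c_1(N)$, and $\lambda$ the eigenvalue of $h^r$ on $N$. The orbit is {\em balanced} if $\lambda=1$, and {\em flipped} if $h^r$ exchanges the branches. If it is not flipped, we distinguish the branches by primes, and then
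\[ \lambda=\zeta'\zeta'',\qquad x=-z'/m'-z''/m'',\qquad \lambda^{-1}e^{-rx}=u'u''. \]
The stack $\mathfrak I$ of nodal marked curves with a symmetry of finite order is smooth. Its local coordinates are the invariant deformations of the pointed normalization, and one smoothing parameter for each balanced orbit. Unbalanced nodes persist under deformation.

Call a symmetric map {\em tame} if all ramified points are marked and no node is flipped. Ramified points persist under deformation. Smoothing a node creates new, unmarked, ramified points exactly when the node is flipped. So tame maps form an open and closed substack $\N\subset\I$.

Let $\A\subset\N$ be the open and closed part where all nodes are balanced. There $M$ is the same on both sides of each node. Hence every map in $\A$ is uniquely a disjoint union of maps from the substacks $\A_M$ on which $M$ is constant. A point of $\A_M$ is an admissible $\ZZ_M$-cover of the stable map $\Sigma/\ZZ_M\to X$, in other words a stable map to $X/\ZZ_M$ \cite{ACV}, and $z$ is the $\psi$-class of the quotient curve. Put
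\[ \Z(t)=\int_{\N}\Td T\,\prod t,\qquad \D_M(t)=\int_{\A_M}\Td T\,\prod t. \]
By definition, $\D_M$ is the potential $\D^{tw}_{X/\ZZ_M}$ of \cite{G}, with $\h$ and $Q$ keeping track of the covering curve, as they do in the adelic product.\footnote{By (\ref{hur}) below, $\D_M(t)=\D^{tw}_{X/\ZZ_M}(\{\h^{(M-r)/2}t_r^\zeta\},\h^M,Q^M)$. In \cite[Section 8]{G} this expression is rewritten, by homogeneity, with the arguments $(\{\h^{-r/2}t^\zeta_r\},1,Q^M)$.} Its dilaton shift is $\lan\D_M\ran(t+v_M)=\D_M(t)$, where $v_M=1-e^{Mz}$ is placed in the type $(M,1)$.

\medskip

We use the following standard facts.

(V) The virtual class of $\I$ is defined, relative to $\mathfrak I$, by the invariant part of $R\pi_*f^*T_X$. Such classes commute with flat and with local complete intersection base change in the stack of curves \cite[Section 7]{BF}. Gluing acts on them by $\Delta^!$ \cite{Be,AGV}. This happens once per orbit of nodes, because an orbit contributes one copy of $T_X$ to the invariant part of the normalization sequence. The class $[X_{g,n+1,d}]$ is the pull-back of $[X_{g,n,d}]$ \cite{Be}.

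(A) The stack of admissible $\ZZ_M$-covers is proper, flat and quasi-finite over the stack of quotient curves \cite{ACV}.

(K) For a $\sigma$-equivariant bundle $V$, the number $\str_\sigma H^*(X_{g,n,d};\OO^{vir}\otimes V)$ is the virtual integral of $\Td T\cdot\tr_1V$ over the stack of pairs consisting of a map in $X_{g,n,d}$ and a symmetry inducing $\sigma$. This is the virtual Kawasaki formula \cite{ToK,RS}, applied on the quotient of $X_{g,n,d}$ by $\sigma$ to the twists of $V$ by characters.

\medskip

The {\em adelic map} sends a sequence $\bff=(\bff_1,\bff_2,\dots)$ of rational functions to the collection of Laurent series
\[ \und{\bff}_r^\zeta(z)=\Psi^r\big(\bff_r(\zeta^{-1}e^{z/m})\big). \]
That is, it applies $\Psi^r$ to the coefficients and substitutes $u$ for $q$.

\medskip

{\tt Lemma 1.} $\ \D_X(\bt)=e^U\int_\I\Td T\,\prod\und{\bt}$.

\medskip

{\tt Proof.} Summing (K) over $\sigma$ and dividing by $n!$ forgets the numbering. The trace of $h$ on a tensor product of $r$ cyclically permuted factors is $\Psi^r$ of the trace of $h^r$ on one factor. So a marked orbit contributes $\und{\bt}_r^\zeta$, and connected curves contribute $\sum\h^{g-1}\F_g$ to the integral.

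Suppose that $h$ permutes $k$ connected components cyclically. The choice of one of them is a $k$-fold cover of this part of $\I$, and returns us to the connected case with the symmetry $h^k$. By (\ref{ind}), the integrand is $k^{-e}\Psi^k$ of the connected integrand with the inputs $\bt_k,\bt_{2k},\dots$, where $e$ is the virtual dimension. Since $\Psi^k=k^e$ on cohomology of degree $e$, we obtain the $k$th term of the exponent in (\ref{DX}). Disjoint unions of such maps give the exponential. \qed

\section{Loop spaces and polarizations}

The space $\K^\infty$ consists of sequences of rational functions of $q$ with values in $H\otimes\Lambda$ and poles at $0$, $\infty$ or roots of unity. Its positive space is formed by Laurent polynomials, and its negative space $\K_-^\infty$ is spanned by partial fractions with poles at roots of unity. The adelic space consists of collections $\{f_r^\zeta\}$ of Laurent series in $z$, and its positive space of power series. The symplectic forms are
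\begin{align*}
\Omega^\infty(\bff,{\mathbf g})&=\sum_{r,\zeta}\frac{\Psi^r}{r}\Res_{q=\zeta}\chi\big(X;\bff_r(q^{-1})\,{\mathbf g}_r(q)\big)\frac{dq}{q},\\
\und{\Omega}(f,g)&=\sum_{r,\zeta}\frac1M\Res_{z=0}\int_X\theta_r\,f_r^\zeta(-z)\,g_r^{\zeta^{-1}}(z)\,dz.
\end{align*}
These are the forms of \cite{G}, where the adelic variable is $e^z$. The adelic map preserves them term by term, since $du/u=r\,dz/m$ and $\int_X\theta_r\Psi^ra=r\Psi^r\chi(X;a)$. Omitting $\theta_r$ from $\und\Omega$, we obtain the {\em untwisted} form.

It is convenient to record a polarization by its {\em kernel} $\Pi=\sum e_i\otimes e^i$. Here $e_i$ is a basis of the positive space, and $e^i$ is the basis of the negative space with $\Omega(e^i,e_j)=\delta_{ij}$. Two kernels differ by a symmetric tensor $V$ on the positive space. Our tensors have components $V_r^{\zeta'\zeta''}\in H\otimes H[[z',z'']]$. Let $D(V)$ be the second order operator with constant coefficients and the symbol $\frac12\sum\h^rV_r^{\zeta'\zeta''}$. A quantum state is represented in each polarization by a function on the positive space, and {\em the passage from $\Pi$ to $\Pi+V$ acts on these functions by $e^{D(V)}$.}

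Put $\delta=1$ if $\zeta'\zeta''=1$, and $\delta=0$ otherwise. We need three kernels, each expanded in powers of $z'$:
\begin{equation}\label{ker}
\Pi^{un}=\frac{r\Psi^r\OO_\Delta}{1-u'u''},\qquad \Pi^{st}=\delta\,\Pi^{un},\qquad \Pi^H=\delta\,\frac{M\Delta_*1}{-z'-z''}.
\end{equation}
The last one describes the polarization of the untwisted space by principal parts. The first two describe the {\em uniform} and {\em standard} polarizations of \cite{G}. Indeed, in the identity
\[ \frac1{1-u'q}=\sum_{k\geq0}(\zeta'u'-1)^k\,\frac{(q/\zeta')^k}{(1-q/\zeta')^{k+1}} \]
the first factors form a basis of power series in $z'$, and the second ones run through the partial fractions. So the negative space of $\Pi^{un}$ is the adelic image of $\K_-^\infty$, while $\Pi^{st}$ retains only the expansion of each fraction at its own pole. Duality of the bases depends only on the singular part of the kernel. By (\ref{diag}) this part is $\delta M\Delta_*\theta_r^{-1}/(-z'-z'')$, whose numerator is inverse to the pairing in $\und\Omega$, as required.

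Finally, fix $M$. Let $S=e^{a/z}R(z)$ be a symplectic multiplication operator from the twisted space to the untwisted one, where $R$ is a power series and $a\in H$ is nilpotent. Write $[\ ]_+$ for the power series part, and $\p_y$ for the derivative in the direction $y$. The quantization of $-a/z$ is \cite{GQ}
\[ A=\p_{[a\bq/z]_+}+\sum_{\zeta^M=1}\frac1{2M\h^r}\int_Xa\,\bq_r^\zeta(0)\,\bq_r^{\zeta^{-1}}(0). \]
To pull back a state $\Phi$ by $S$, one applies $e^A$, passes to the $R$-image of the standard polarization, and substitutes $R\bq$:
\[ (S^*\Phi)(\bq)=\big[e^{D(R'R''\Pi^{st}-\Pi^H)}\,e^A\,\Phi\big](R\bq). \]
Here $R'=R_{r,\zeta'}(z')$ and $R''=R_{r,\zeta''}(z'')$.

\section{Statement of the results}

Write $\log\tau_{1,\lambda}(x)=\sum_{j\geq0}s_j(\lambda)x^j/j!$, using the principal branch. A periodic sequence of classes has a unique expansion $c_k=\sum_{\lambda,j}\lambda^kc_{\lambda,j}$ with $\deg c_{\lambda,j}=j$. Put
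\[ \ell(c)=\sum_\lambda\sum_{j\geq0}s_j(\lambda)\,c_{\lambda,j}. \]
The operation $\ell$ is linear, commutes with linear maps that preserve degrees, and by construction
\begin{equation}\label{ell}
\Td V=\exp\ell(\tr_\bullet V).
\end{equation}
For each type $(r,\zeta)$ define
\begin{equation}\label{S}
b_k^{r,\zeta}(z)=\frac{n_r(k)\,E}{1-\zeta^{-k/r}e^{z/m}},\qquad S_{r,\zeta}=e^{\ell(b^{r,\zeta})},\qquad R_{r,\zeta}=e^{\ell([b^{r,\zeta}]_+)}.
\end{equation}
The polar part of $b_k^{r,\zeta}$ is $-n_M(k)E/z$. Therefore $S_{r,\zeta}=e^{a_M/z}R_{r,\zeta}$, where $a_M$ depends only on $M$. It is nilpotent, because $\ell$ discards terms of degree $-1$. The identity $(1-y)^{-1}+(1-y^{-1})^{-1}=1$ gives $S_{r,\zeta}(z)S_{r,\zeta^{-1}}(-z)=\theta_r$, so $S$ is symplectic.

The monodromy $h_\zeta\in\ZZ_M$ at a point of type $(r,\zeta)$ is the element of its stabilizer that acts on the tangent line by $e^{2\pi i/m}$. The map $\zeta\mapsto h_\zeta$ is a bijection from the $M$th roots of unity to $\ZZ_M$, and respects inverses. With $\gamma$ running over the characters of $\ZZ_M$, put
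\[ \bq_\gamma=\sum_{\zeta^M=1}\gamma(h_\zeta)\,\h^{(M-r)/2}\bq_r^\zeta,\qquad \lan\HH_M\ran(\bq)=\prod_\gamma\lan\D_X^H\ran(\bq_\gamma;M^2\h^M,Q^M). \]
The two parts of the Main Theorem now read:
\begin{align}
\lan\D_X\ran(\bq)&\doteq\Big[e^{D(\Pi^{un}-\Pi^{st})}\prod_{M\geq1}\lan\D_M\ran\Big](\und\bq),\tag{a}\\
\lan\D_M\ran&\doteq S^*\lan\HH_M\ran.\tag{b}
\end{align}
In (b), the function $e^A\lan\HH_M\ran$ is expanded at the point
\[ Rv_M=-z\rho_M,\qquad \rho_M=R_{M,1}(z)\,\frac{e^{Mz}-1}{z}. \]
As usual in such formulas, this means that one expands $(e^{sA}\lan\HH_M\ran)(t-z\rho_M^s)$ in powers of $s$ and puts $s=1$. We will see that the coefficient of each monomial in $t,Q,\h$ is an entire function of $s$.

\medskip

{\tt Remark.} Here is the translation into the notation of \cite{G}; the proof does not depend on it. The exponent in (a) is the propagator $\frac12\sum_r r\h^r\Psi^r\sum_{\eta\zeta\neq1}\nabla_{\eta,\zeta}$. The function $\D_1$ is the fake potential, so by (b) the pull-back by $S_{1,1}$ is the passage from the cohomological theory to the fake one.

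If a sequence $c$ has mean zero, then $\ell(c)$ is the Abel sum of $\sum_{k>0}\Psi^{-k}c_{-k}/k$, as one sees by expanding $-\log(1-\lambda^{-1}e^{-x})$. The mean of $b^{r,\zeta}$ is $E/(1-e^z)=b^{1,1}$. Hence, with $q=e^z$,
\[ \frac{S_{r,\zeta}}{S_{1,1}}=\exp\sum_{k>0}\Big(\frac{\Psi^{kr}E^*}{k(1-\zeta^kq^{-kr/m})}-\frac{\Psi^kE^*}{k(1-q^{-k})}\Big), \]
up to a scalar multiple of $1/z$ in the exponent, which acts trivially by the string equation. In terms of the operator $\Box$ of \cite{G}, the right side is $\Box_{\zeta^{-1},r}(q^{-1})=C\,\Box_{\zeta,r}^{-1}$, where $C=\theta_r/\theta_1$. To pull back by it is to quantize $\Box/\sqrt C$ and identify the two loop spaces by $\sqrt C$. This is the operator $\widehat\Box_{(M)}$ of \cite[Proposition 1]{G}, read with the conventions of \cite{CG,Ts}.

\medskip

To state the product formula we need sums and products over nodes. Let $j$ be the map to $\I$ from the stack of symmetric maps with a chosen balanced orbit of nodes. It is pulled back from the normalization of a normal crossing divisor in $\mathfrak I$, and its normal bundle has Chern class $x$. Let $Y$ be a power series in the classes attached to an orbit of nodes, divisible by $x$ when the orbit is balanced. Put
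\[ \sum_{\text{nodes}}Y=\sum_{\text{unbalanced orbits}}Y\ +\ j_*\Big(\frac Yx\Big),\qquad \prod_{\text{nodes}}e^Y=\exp\sum_{\text{nodes}}Y. \]
The first operation preserves degrees, and so commutes with $\ell$.

Let $\omega=\omega_\pi(P)$ and $\psi=c_1(\omega)$. On $\A_M$ define
\[ \kappa=\frac1M\pi_*\beta_M(\psi),\qquad \beta_M(z)=-a_M-z\log\rho_M(z). \]
Extend $\kappa$ to $\A$ additively, and to $\N$ by cutting the unbalanced nodes and marking the branches. Since $\omega$ is unchanged by the cutting of any node, so is $\kappa$.

\medskip

{\tt Proposition 1.} {\em On the stack $\N$ of tame maps,}
\[ \Td T=e^\kappa\,\prod R\ \prod_{\text{nodes}}F,\qquad F=\frac{R'R''}{\theta_r}\cdot\frac{r\,x^\delta}{1-u'u''}. \]

{\tt Proposition 2.} {\em $\D_X(\bt)\doteq\Z(\und\bt+w)$, where $w_r^\zeta=1-u$ for $\zeta\neq1$, and $w_r^1=0$.}

\medskip

{\tt Proposition 3.} {\em Put $\B_M(t)=\int_{\A_M}e^\kappa\prod t$. Then}
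\begin{align*}
\Z(t)&=\Big[e^{D(R'R''\Pi^{un}-\Pi^H)}\prod_M\B_M\Big](Rt),\\
\D_M(t)&=\Big[e^{D(R'R''\Pi^{st}-\Pi^H)}\,\B_M\Big](Rt).
\end{align*}

{\tt Proposition 4.} $\ \B_M(t)\doteq\big(e^A\lan\HH_M\ran\big)(t+Rv_M)$.

\medskip

These statements imply the theorem. Comparing the two lines of Proposition 3 by the chain rule, we find that $\Z=e^{D(\Pi^{un}-\Pi^{st})}\prod\D_M$. The adelic image of the dilaton shift $1-q$ is $w+\sum v_M$, so Proposition 2 gives (a). Substituting Proposition 4 into the second line of Proposition 3, we get (b).

\section{Lefschetz' formula}

The classes in this section are pulled back from the stack of symmetric curves with an equivariant vector bundle, which plays the role of $f^*T_X$. That stack and its universal curve are smooth, and $j$ has codimension one there. As is customary in Mumford's computation (cf. \cite{CG}), we work over this smooth base and pull the identities back.

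Introduce the logarithmic tangent bundle
\[ T^{\log}=R\pi_*W,\qquad W=f^*T_X-\omega^{-1}. \]

{\tt Lemma 2.} {\em On the whole of $\I$ we have $\ \Td T=\Td T^{\log}\prod_{\text{\rm nodes}}r\,\tau_{r,\lambda}(x)$.}

\medskip

{\tt Proof.} The class $-R\pi_*\omega^{-1}$ is the tangent bundle of $\mathfrak M$ logarithmic along the boundary. It differs from $T_{\mathfrak M}$ by the direct image of $N$ from the stack of curves with a chosen node. Locally this direct image is the sum over the nodes of the complexes $\OO\to N$ given by the smoothing parameters. On $\mathfrak I$ such a parameter is zero if the node is unbalanced, and is a coordinate if it is balanced. Therefore
\[ T-T^{\log}=\sum_{\text{unbalanced orbits}}\Ind_r(N-1)+j_!\Ind_rN, \]
where $j_!$ is the direct image in K-theory. By Riemann--Roch for $j$, the Chern character of $j_!N$ is $j_*\big((e^x-1)/x\big)$. Thus
\[ \tr_k(T-T^{\log})=\sum_{\text{nodes}}\tr_k\Ind_r(N-1). \]
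It remains to apply (\ref{ell}) and (\ref{ind}). \qed

\medskip

We now compute the traces on $T^{\log}$ over $\A_M$. Lefschetz' formula in families \cite{BFQ} says the following. Let $\pi$ be a projective map of smooth varieties with relative tangent class $T_\pi$, and $g$ an automorphism of finite order preserving the fibers. Then the trace of $g$ on $R\pi_*W$ is the push-forward, from the fixed locus, of the trace of $g$ on $W$ times the class $\Td T_\pi$ formed with respect to $g$.

Take $g=h^k$. Residues trivialize $\omega$ at marked points and, given a choice of branch, at nodes. So at these points $W$ restricts to $E$, with the trivial action of the stabilizer.

{\em Suppose that $M$ does not divide $k$.} The fixed locus consists of the marked points and nodes with $r|k$. At a marked point $T_\pi=L^{-1}$, so a marked orbit contributes $b_k^{r,\zeta}(z)$. At a node $T_\pi=L'^{-1}+L''^{-1}-N$. Put $y'=\zeta'^{-k/r}e^{z'/m}$, and similarly for $y''$, so that $y'y''=e^{-x}$. Then
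\[ \Td T_\pi=\frac{1-y'y''}{x(1-y')(1-y'')}=\frac1x\Big(\frac1{1-y'}+\frac1{1-y''}-1\Big). \]
So the nodes contribute $\sum_{\text{nodes}}(b_k'+b_k''-n_r(k)E)$. None of these series has a pole.

{\em Suppose that $M$ divides $k$.} Then $g$ is the identity, and we use Mumford's expression for the Todd class (\cite[Section 5]{Mu}, in the form given in \cite{CG}):
\[ \td T_\pi=\frac{\psi}{e^\psi-1}+\iota^P_*\,\phi(z/m)+\iota^Z_*\,\frac{\phi(z'/m)+\phi(z''/m)-1}{x}. \]
Here $\phi(y)=[1/(1-e^y)]_+$, and $\iota^P$, $\iota^Z$ embed the marked points and the nodes into the universal curve. The last two terms give the same contributions as before, with $[b_k]_+$ in place of $b_k$. For the first term, note that $W/(e^\psi-1)=e^{-\psi}-E/(1-e^\psi)$.

Both cases are therefore covered by one formula:
\begin{equation}\label{trace}
\begin{split}
\tr_kT^{\log}={}&\frac1M\pi_*\Big(\psi\big(n_M(k)e^{-\psi}-b_k^{M,1}(\psi)\big)\Big)+\sum_{\text{marked orbits}}[b_k]_+\\
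&+\sum_{\text{nodes}}\big([b_k']_++[b_k'']_+-n_r(k)E\big).
\end{split}
\end{equation}
Apply $\ell$. The operation $\pi_*(\psi\,\cdot\,)$ preserves degrees, and
\[ z\big(\log\tau_{M,1}(-z)-\log S_{M,1}(z)\big)=\beta_M(z). \]
Hence the first term of (\ref{trace}) turns into $\kappa$, and we obtain
\begin{equation}\label{log}
\Td T^{\log}=e^\kappa\,\prod R\ \prod_{\text{nodes}}\frac{R'R''}{\theta_r}.
\end{equation}

This holds on all of $\N$. Indeed, cutting the unbalanced nodes of a tame map gives a map in $\A$. Each cut orbit produces two marked orbits, which contribute $R'R''$. By the normalization sequence, the cut also adds $\Ind_rE$ to $T^{\log}$, which accounts for the division by $\theta_r$.

Formula (\ref{log}) and Lemma 2 prove Proposition 1.

\medskip

{\tt Example.} Let $X$ be a point and $M=1$. Then $R=1+z/24+\cdots$, $\rho_1=1+13z/24+\cdots$, and $F=1+11x/24+\cdots$. So the Todd genus of $\overline{\mathcal M}_{0,4}$ comes out as $(-13+4+3\cdot11)/24=1$.

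\section{Ramification points}

The series $\Z(\und\bt+w)$ is an integral over tame maps whose marked orbits are colored black, with the input $\und\bt$, or white, with the input $1-u$. Only ramified orbits can be white. We compare it with Lemma 1 by erasing the white points.

Suppose that an irreducible component $C$ loses stability. Then $C$ has degree $0$ and carries a white point. Either $C$ is a connected component of genus one without black points, or its normalization is a sphere with at most two special points that are not white. In the second case the stabilizer of $C$ acts by a non-trivial group of rotations, and white points can lie only at the two poles. By stability there is a special point off the poles. Its orbit has at most two elements. So the group has order two, and this orbit contains all the special points that are not white. The poles, being special by tameness, are then white.

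If the orbit consists of two black points, $C$ is a connected component. Otherwise it consists of two branches of nodes, and we call $C$ a {\em bridge}. The symmetry of a bridge exchanges its neighbors. So if a bridge meets a bridge, its connected component is a cycle of bridges, and has genus one.

Call a connected component {\em exceptional} if it has degree $0$ and either has genus one and no black points, or is the above sphere with two black points. Exceptional components split off from the integral as a factor. Those of genus one contribute a constant. The spheres preserved by $h$ are parameterized by $X$ and have four automorphisms. For them $T$ is the sum of $T_X$ and a line with the eigenvalue $-1$, and each white point gives the factor $2$. Their contribution is
\[ \frac1\h\cdot\frac14\cdot\frac12\cdot2^2\int_X\td(T_X)\,\Psi^2\bt_2(1)=\frac{\chi(X;\Psi^2\bt_2(1))}{2\h}. \]
As in Lemma 1, cyclically permuted copies and disjoint unions turn this into $e^U$.

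Let $\widetilde\I$ be the stack of colored tame maps without exceptional components. Erasing the white points and contracting the bridges defines a map $c:\widetilde\I\to\I$. It preserves the weight, the inputs at black points, and $R\pi_*f^*T_X$. Each bridge becomes a flipped node. Let $e$ be the number of unbalanced flipped orbits, a locally constant function on $\I$. By Lemma 1, it suffices to prove that
\begin{equation}\label{comp}
c_*[\widetilde\I]=2^{-e}[\I],\qquad \Td\widetilde T\prod_{\text{white orbits}}(1-u)=2^e\,c^*\Td T.
\end{equation}

To invert $c$ on points, replace each orbit of $r$ flipped nodes with $r$ spheres attached at $y=0,\infty$, and color all unmarked ramified points white. On such a sphere $h^r$ must act by $y\mapsto\text{const}/y$, which is unique up to a rescaling of $y$. The rescalings that commute with it are $y\mapsto\pm y$. Thus $c$ is bijective on isomorphism classes, and each flipped orbit gives an extra automorphism of order two.

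The smoothing parameter of a flipped node is the product of the parameters of the two nodes of its bridge, and $h^r$ exchanges these two. So the new orbit of $2r$ nodes has the same $\lambda$, and $x=2\tilde x$. In the local coordinates of Section 2, the map $c$ is therefore a base change of a product of maps
\[ [\CC/\pm1]\to\CC,\ \ \varepsilon\mapsto\varepsilon^2,\qquad\text{and}\qquad B\ZZ_2\to\text{point}, \]
one for each balanced and each unbalanced flipped orbit respectively. They are flat, of degrees $1$ and $1/2$. By (V), this gives the first equality in (\ref{comp}).

For the second one, note that the pull-back of $\omega$ to the colored curve is $\widetilde\omega(-\text{white points})$. Hence
\[ \widetilde T^{\log}=c^*T^{\log}+\sum_{\text{white orbits}}\Ind_rL^{-1}. \]
By (\ref{ind}), each new summand has $\Td=1/(1-u)$, which cancels the white input. It remains to compare the factors of Lemma 2 at the flipped orbits. For $\lambda\neq1$ we have $2r\tau_{2r,\lambda}(\tilde x)=2\cdot r\tau_{r,\lambda}(x)$, which gives $2^e$. For $\lambda=1$ we have $2r\tau_{2r,1}(\tilde x)=r\tau_{r,1}(x)$. In this case the divisor pulls back to twice the divisor, so $c^*j_*(Y/x)=\tilde\jmath_*(Y/\tilde x)$, and the two factors coincide.

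This proves (\ref{comp}), and with it Proposition 2.

\section{Nodes}

We first expand the product over nodes in Proposition 1. At a balanced orbit put $y=x^{-1}\log F$ and $\Gamma_s=(F^s-1)/x$. Let $j_l$ be the map to $\N$ from the stack of tame maps with $l$ distinct ordered balanced orbits, and let
\[ \Phi_s=\sum_{l\geq0}\frac1{l!}\,(j_l)_*\big(\Gamma_s\otimes\cdots\otimes\Gamma_s\big). \]
By the self-intersection formula for a normal crossing divisor, multiplication by $j_*y$ either inserts the factor $xy$ at one of the chosen orbits, or chooses one more orbit and places $y$ there. Since $\p_s\Gamma_s=xy\,\Gamma_s+y$, we get $\p_s\Phi_s=j_*y\cdot\Phi_s$. Thus $\exp j_*y=\Phi_1$.

Consequently $\Z(t)$ is an integral over tame maps with a chosen set of orbits of nodes, which must include all the unbalanced ones. The integrand is $e^\kappa\prod(Rt)$ times one factor for each chosen orbit, equal to $F$ if the orbit is unbalanced and to $(F-1)/x$ if it is balanced. In both cases this factor is
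\[ \Gamma=\frac{r\,R'R''}{\theta_r(1-u'u'')}-\frac\delta x. \]

Cut the chosen nodes. The result is a map in $\A$ with a set of disjoint pairs of marked orbits, the two orbits of a pair having equal lengths and equal images in $X$. Conversely, any such data can be glued to a tame map, and a pair of length $r$ can be glued equivariantly in $r$ ways. Gluing a pair preserves $\kappa$, multiplies the weight by $\h^r$, and acts on the virtual class by $\Delta^!$. So the pair receives the insertion $\h^r\,r\Delta_*\Gamma$. At a balanced node $r/x=M/(-z'-z'')$, and hence, by (\ref{diag}) and (\ref{ker}),
\[ r\Delta_*\Gamma=R'R''\,\Pi^{un}-\Pi^H. \]

Now $D(V)^l/l!$, applied to $\prod_M\B_M=\int_\A e^\kappa\prod t$, chooses $l$ disjoint pairs of marked orbits in all possible ways and inserts $\h^rV$ at each pair. This gives the first formula of Proposition 3. Each coefficient in it is a finite sum, because stable maps of given Euler characteristic, degree and number of marked points have finitely many combinatorial types. The same argument on $\A_M$ involves only balanced pairs, so $\Pi^{un}$ is replaced with $\Pi^{st}$. This gives the second formula.

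\section{Vertices}

Fix $M$, and drop it from the notation $a_M$, $\rho_M$, $\beta_M$. Consider the maps in $\A_M$ with a connected quotient of genus $g$ and degree $d$, and with $n$ numbered marked orbits of types $(r_i,\zeta_i)$. The bundle $\omega$ is pulled back from the quotient curve. Comparing degrees, we find
\begin{equation}\label{hur}
-\chi(\OO_\Sigma)=M(g-1)+\sum_i\frac{M-r_i}2,\qquad \deg f=Md.
\end{equation}
For the same reason $\kappa$ is the pull-back of the class $\ft_*\beta(\psi_{n+1})$, where $\ft:X_{g,n+1,d}\to X_{g,n,d}$ forgets the last point. We denote this class by $\kappa$ too.

A smooth pointed curve has $M^{2g}$ covers with the monodromies $h_{\zeta_i}$ if $\prod h_{\zeta_i}=1$, and none otherwise. Each cover has $M$ automorphisms. By (A) and (V), our virtual class pushes forward to $[X_{g,n,d}]$ times
\[ M^{2g-2}\sum_\gamma\prod_i\gamma(h_{\zeta_i}). \]
Let $\E_s$ be defined like $\D_X^H$, with $e^{s\kappa}$ inserted in every integral. Together with (\ref{hur}), the count of covers gives
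\begin{equation}\label{cov}
\B_M(t)=\prod_\gamma\E_1(t_\gamma;M^2\h^M,Q^M).
\end{equation}

It remains to compute $\E_s$. Let $\sigma_i$ be the sections of $\ft$. The comparison formula $\psi_i^k=\ft^*\psi_i^k+\sigma_{i*}\psi_i^{k-1}$, $k>0$, gives
\[ \ft^*t(\psi_i)=t(\psi_i)-\sigma_{i*}[t/z]_+(\psi_i),\qquad \ft^*\kappa=\kappa-[\beta/z]_+(\psi_{n+1}). \]
The second identity is the first one applied to $\beta$ on $X_{g,n+2,d}$ and pushed forward. Here $[\beta/z]_+=-\log\rho$. The sections are disjoint, and $\beta(\psi_{n+1})$ restricts to $-a$ on each of them.

Differentiation in $s$ inserts $\kappa=\ft_*\beta(\psi_{n+1})$. Computing the resulting integrals on $X_{g,n+1,d}$ by the two identities, we obtain
\[ \p_s\E_s=\Big(\p_{\beta\rho^s}+\p_{[at/z]_+}+\frac1{2\h}\int_Xa\,t(0)^2+\epsilon(s)\Big)\E_s. \]
The last two terms cancel the contributions to $\p_{\beta\rho^s}\E_s$ of the two spaces that have no forgetful map. The first is $X_{0,3,0}=X$, where $\kappa=-\log\rho(0)$. The second is $X_{1,1,0}$; it gives an entire function $\epsilon(s)$ independent of $t$, $Q$ and $\h$.

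Put $G_s(\bq)=\E_s(\bq+z\rho^s)$. For $t=\bq+z\rho^s$ we have $t(0)=\bq(0)$ and
\[ \beta\rho^s+[at/z]_++z\rho^s\log\rho=[a\bq/z]_+. \]
Hence, as power series in $s$,
\[ \p_sG_s=\big(A_X+\epsilon(s)\big)G_s,\qquad A_X=\p_{[a\bq/z]_+}+\frac1{2\h}\int_Xa\,\bq(0)^2. \]
Since $G_0=\lan\D_X^H\ran$, we conclude that
\[ \E_s(t)=e^{\int_0^s\epsilon}\ \big(e^{sA_X}\lan\D_X^H\ran\big)(t-z\rho^s). \]
The coefficients of $\E_s$ are entire in $s$. This proves the convergence promised in Section 4, and we may put $s=1$.

Substitute the result into (\ref{cov}). By the orthogonality of characters, the operators $A_X$ in the variables $\bq_\gamma$, with $M^2\h^M$ in place of $\h$, add up to $A$. Shifting every $t_\gamma$ by $-z\rho$ is the same as shifting $t_M^1$ by $Rv_M$. This proves Proposition 4, and hence the Main Theorem.

\end{document}
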